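\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{terminology}[theorem]{Terminology}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\form}[1]{\langle #1\rangle}

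\title{Twisted counts of 2-torsion points and theta characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kummer attached a square class to each $2$-torsion point of a principally polarized abelian variety, and conjectured that the resulting count in the Grothendieck--Witt ring depends only on the dimension. We prove this conjecture over every field of characteristic different from $2$. The count is, up to a scalar, the trace form of the algebra spanned by a theta group, and this algebra is split. The same proof applies to polarizations of odd degree and allows the weights to be twisted by a rational point.

We then show that a rational theta characteristic gives an involution of this algebra, and deduce an enriched count of the odd theta characteristics of a curve of any genus. This extends the count of Larson and Vogt for bitangents of plane quartics to all genera.
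\end{abstract}
\maketitle

\section{Introduction}

Over a field $k$ which is not algebraically closed, the solutions of an enumerative problem have varying fields of definition. One can often recover an invariant by giving each solution a square class and adding the resulting forms in the Grothendieck--Witt ring $\GW(k)$. The model for such results is the count of lines on a cubic surface by Kass and Wickelgren \cite{KW}. Their invariant is the Euler number of a relatively oriented vector bundle. For the $28$ bitangents of a plane quartic the natural bundle has no such orientation, and Larson and Vogt \cite{LV} showed that one must first twist by a divisor.

Bitangents are the odd theta characteristics of a curve of genus $3$, and theta characteristics form a torsor under the $2$-torsion of the Jacobian. Kummer \cite{Kummer} found a weighting for $2$-torsion points in every dimension. Let $A$ be an abelian variety of dimension $g\ge1$ over a field $k$ of characteristic $\ne2$, with a polarization $\lambda$. Given a $2$-torsion point $a$, choose a divisor $D$ representing $\lambda(a)$ and a function $f$ with $\dv f=2D$. The square class
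\[
b(x,a)=f(x)/f(0)
\]
is the Tate pairing of $x$ and $a$ (Definition~\ref{def:tate}), and Kummer's weight is $q_2(a)=b(a,a)$. For principal polarizations over $\mathbb{R}$ he proved that the signs of the real $2$-torsion points add up to $2^g$. He conjectured that the corresponding count in $\GW(k)$ depends only on $g$ for every $k$ \cite[Conjecture~8.2]{Kummer}. Apart from real closed fields, he verified this for elliptic curves, and when all the $2$-torsion is rational and every binary form over $k$ is universal.

This paper has two parts. In the first we prove the conjecture, which is the case $\deg\lambda=1$, $y=0$ of the following statement. Sums are taken over closed points.

\begin{theorem}\label{thm:A}
Let $\lambda$ be a polarization of odd degree on $A$, and let $y\in A(k)$. Then
\[
\sum_{a\in A[2]}\Tr_{k(a)/k}\form{b(a+y,a)}=2^{g-1}(2^g+1)\form{1}+2^{g-1}(2^g-1)\form{-1}\quad\text{in }\GW(k).
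\]
\end{theorem}

We obtain the count from a module and use no Euler class. The theta group of a suitable line bundle $L_y$ spans a central simple algebra of degree $2^g$ which is graded by $A[2]$. We show that the weight $b(a+y,a)$ is the square of a generator of the piece of degree $a$ (Proposition~\ref{prop:comparison}). The left side of Theorem~\ref{thm:A} is therefore a scalar multiple of the trace form of the algebra (Proposition~\ref{prop:trace-form}). The algebra acts on $H^0(A,L_y)$, and this forces it to be a matrix algebra.

Theta groups are due to Mumford \cite{MumfordAV}. The algebras which they span are known in descent theory, where their Brauer classes give the period-index obstruction; see Cremona--Fisher--O'Neil--Simon--Stoll \cite[\S4]{CFOSS} and Clark \cite[\S5]{Clark}. Our contribution is to identify their trace forms with enriched counts.

The algebra also separates the even points from the odd ones. Let $e$ be the Weil pairing on $A[2]$ given by $\lambda$. A \emph{quadratic refinement} is a Galois-invariant function $\varepsilon\colon A[2](k^s)\to\{\pm1\}$ such that $\varepsilon(a+a')=\varepsilon(a)\varepsilon(a')e(a,a')$. It takes the value $1$ either $2^{g-1}(2^g+1)$ times or $2^{g-1}(2^g-1)$ times, and we call it \emph{even} or \emph{odd} accordingly. Write $h=\form{1}+\form{-1}$.

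\begin{theorem}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, let $\varepsilon$ be a quadratic refinement, and let $N_\pm$ be the part of the sum where $\varepsilon(a)=\pm1$.
\begin{enumerate}
\item If $\varepsilon$ is odd, then $N_+=2^{g-1}\form{1}+2^{g-1}(2^{g-1}-1)h$ and $N_-=2^{g-1}\form{1}+2^{2g-2}h$.
\item If $\varepsilon$ is even, then $N_+=2^g\form{1}+\form{2^{g+1}}\Lambda^2\beta$ and $N_-=\form{-2^{g+1}}\Lambda^2\beta$, where $\beta$ is the symmetric form of rank $2^g$ constructed in Section~\ref{sec:involutions}.
\end{enumerate}
\end{theorem}

In the second part we turn to a smooth projective geometrically connected curve $C$ of genus $g\ge2$. An odd theta characteristic $\eta$ is represented by an effective divisor $D_\eta$, and there is a differential $\omega_\eta$ with divisor $2D_\eta$. On a canonical curve, $\omega_\eta$ is the equation of a hyperplane which is tangent wherever it meets $C$. Suppose that one odd theta characteristic is defined over $k$, and denote its divisor and differential by $D_\infty$ and $\omega_\infty$. We fix a divisor $Z$ on $C$ with $\deg Z\equiv g-1\pmod2$. One may always take $Z=D_\infty$, and for odd $g$ one may take $Z=0$. The \emph{index} $\ind_Z(\eta)$ is the product of the leading coefficients of $\omega_\eta/\omega_\infty$ along $D_\eta+Z$ (Definition~\ref{def:index}).

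\begin{theorem}\label{thm:C}
Let $C$ be a curve of genus $g\ge2$ over a field $k$ of characteristic $\ne2$, with an odd theta characteristic defined over $k$. For every $Z$ as above,
\[
\sum_{\eta\text{ odd}}\Tr_{k(\eta)/k}\form{\ind_Z(\eta)}=2^{2g-2}\form{1}+(2^{2g-2}-2^{g-1})\form{-1}\quad\text{in }\GW(k).
\]
\end{theorem}

The closest earlier results are those of Larson--Vogt and Kummer. For a plane quartic and $Z=0$, our index is the type of a bitangent defined in \cite{LV}, and Theorem~\ref{thm:C} becomes \cite[Theorem~3]{LV}. Larson and Vogt deduce that theorem from the $27$ lines, an argument which is special to genus $3$. Kummer gives signed counts of real odd theta characteristics in every genus \cite{Kummer}, using the topology of the real curve. To our knowledge, no count over an arbitrary field was known for $g\ge4$.

\begin{example}
In low genus, Theorem~\ref{thm:C} gives the following values.
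\begin{center}
\begin{tabular}{|c|l|c|}
\hline
$g$ & odd theta characteristics & enriched count\\
\hline
$2$ & $6$ Weierstrass points & $4\form{1}+2\form{-1}$\\
$3$ & $28$ bitangent lines & $16\form{1}+12\form{-1}$\\
$4$ & $120$ tritangent planes & $64\form{1}+56\form{-1}$\\
$5$ & $496$ contact hyperplanes & $256\form{1}+240\form{-1}$\\
\hline
\end{tabular}
\end{center}
\end{example}

We do not treat the case in which $\omega_\infty$ is replaced by an arbitrary differential. That count already fails to be constant for real quartics \cite{LV}, and its possible values in higher genus remain to be determined.

\section{Background on trace forms and abelian varieties}

This section collects the trace forms and the facts about abelian varieties that the proofs use.

\begin{notation}
The field $k$ has characteristic $\ne2$, separable closure $k^s$ and absolute Galois group $G$. For a finite separable extension $K/k$ and $c\in K^\times$, the class $\Tr_{K/k}\form{c}\in\GW(k)$ is that of the quadratic form $x\mapsto\Tr_{K/k}(cx^2)$ on $K$. For $\beta=\form{\beta_1}+\dots+\form{\beta_n}$ we put $\Lambda^2\beta=\sum_{i<j}\form{\beta_i\beta_j}$.
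\end{notation}

We will use the relations $\form{c}h=h$ and $2\form{2}=2\form{1}$. We will also use that $K^\times/K^{\times2}\to K'^\times/K'^{\times2}$ is injective when $K'$ is the function field of a geometrically integral $K$-variety. This holds because $K$ is algebraically closed in $K'$.

\subsection{Trace forms of matrix algebras}

A $k$-linear anti-automorphism $\tau$ of $M_n(k)$ with $\tau^2=1$ is the adjoint involution of a nondegenerate bilinear form $\beta$, which is unique up to a scalar. Either $\beta$ is symmetric and the fixed space of $\tau$ has dimension $n(n+1)/2$, or $\beta$ is alternating and the fixed space has dimension $n(n-1)/2$ \cite[\S2]{KMRT}. The next computation is well known (compare \cite[\S11]{KMRT}).

\begin{lemma}\label{lem:matrices}
Let $T$ be the form $x\mapsto\tr(x^2)$ on $M_n(k)$, and let $T_\pm$ be its restriction to the $\pm1$-eigenspace of $\tau$.
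\begin{enumerate}
\item $T=n\form{1}+\binom n2h$.
\item If $\beta$ is alternating and $n=2m$, then $T_+=m\form{2}+m(m-1)h$ and $T_-=m\form{2}+m^2h$.
\item If $\beta$ is symmetric, then $T_+=n\form{1}+\form{2}\Lambda^2\beta$ and $T_-=\form{-2}\Lambda^2\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $\tr(x^2)=\sum_ix_{ii}^2+2\sum_{i<j}x_{ij}x_{ji}$.

For (2), choose a symplectic basis. The $\pm1$-eigenspace consists of the matrices
\[
x=\begin{pmatrix}P&Q\\R&\pm P^t\end{pmatrix},\qquad Q^t=\mp Q,\quad R^t=\mp R,
\]
and $\tr(x^2)=2\tr(P^2)+2\tr(QR)$. By (1) the first term is $m\form{2}+\binom m2h$. The second is $\binom m2h$ on the $+1$-eigenspace and $\binom{m+1}2h$ on the $-1$-eigenspace.

For (3), diagonalize $\beta$. The matrices $\beta_i^{-1}E_{ij}\pm\beta_j^{-1}E_{ji}$ with $i<j$, together with the $E_{ii}$ when the sign is $+$, form an orthogonal basis of the $\pm1$-eigenspace. Their squares have traces $\pm2/(\beta_i\beta_j)$ and $1$.
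\end{proof}

\subsection{Polarizations and the Weil pairing}

\begin{notation}\label{not:A}
From now on $A$ is an abelian variety of dimension $g\ge1$ over $k$, and $\lambda\colon A\to A^\vee$ is a polarization of odd degree. We write $t_x$ for translation by $x$. For a line bundle $M$ we put $\phi_M(x)=t_x^*M\otimes M^{-1}$.
\end{notation}

The following facts can be found in \cite[\S\S6, 8, 16, 20, 23]{MumfordAV}.
\begin{enumerate}
\item[(A1)] If $N\in\Pic^0(A)$, then $[n]^*N\cong N^{\otimes n}$, and the pullback of $N$ along the sum map $\Sigma\colon A^n\to A$ is $\bigotimes_ip_i^*N$.
\item[(A2)] Let $\cP_A$ be the Poincar\'e bundle. Then $(\mathrm{id},\phi_M)^*\cP_A\cong[2]^*M\otimes M^{-2}\cong M\otimes[-1]^*M$.
\item[(A3)] If $L$ is ample, then $h^0(L)^2=\deg\phi_L$.
\item[(A4)] Let $a,a'\in A[2](k^s)$, let $D$ represent $\lambda(a')$, and write $[2]^*D=\dv u$. The Weil pairing is the constant $e(a,a')=u(x+a)/u(x)\in\{\pm1\}$. It satisfies $e(a,a)=1$.
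\item[(A5)] If $\phi_L=2\lambda$, then the commutator pairing of the theta group of $L$ restricts to $e$ on $A[2]$.
\end{enumerate}
As $\deg\lambda$ is odd, $\lambda$ is an isomorphism on $2$-torsion, and so $e$ is nondegenerate.

A line bundle $M$ with $\phi_M=\lambda$ need not exist over $k$. Such bundles are parametrized by a torsor $\Pic^\lambda$ under $A^\vee$ \cite[\S4]{PS}. Since $A$ has a rational point, one of them exists over the function field of $\Pic^\lambda$.

\subsection{The Tate pairing}

On a projective variety, any line bundle is represented by a divisor whose support misses a given finite set of closed points. We use this without further comment.

\begin{definition}\label{def:tate}
Let $K/k$ be an extension, let $a\in A[2](K)$ and let $x\in A(K)$. Choose a divisor $D$ on $A_K$ which represents $\lambda(a)$ and misses $0$ and $x$, and a function $f$ with $\dv f=2D$. We set
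\[
b(x,a)=f(x)/f(0)\in K^\times/K^{\times2}.
\]
\end{definition}

A different choice multiplies $f$ by a constant and a square, so $b(x,a)$ is well defined. It is compatible with extensions of $K$.

\begin{lemma}\label{lem:H}
Let $D$ and $f$ be as above, with $f(0)=1$. For each $n$ there is a unique rational function $H_n$ on $A_K^n$ with divisor $\Sigma^*D-\sum_ip_i^*D$ and $H_n(0)=1$. It is symmetric, and
\[
H_n(x_1,\dots,x_n)^2=\frac{f(x_1+\dots+x_n)}{f(x_1)\cdots f(x_n)}.
\]
In particular, $b(-,a)$ is a homomorphism.
\end{lemma}
\begin{proof}
The divisor is principal by (A1), and it misses the origin. This gives existence and uniqueness, and uniqueness gives symmetry. The two sides of the identity have the same divisor and the same value at the origin. For the last claim, take $n=2$ and choose $D$ to miss $0$, $x_1$, $x_2$ and $x_1+x_2$.
\end{proof}

\section{Theta algebras and their trace forms}

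We now associate weights on $A[2]$ to a line bundle, and compute their sum. We allow the line bundle to live on a torsor under $A$, because the application to curves requires this.

\begin{notation}\label{not:XL}
In this section $X$ is a torsor under $A$, and $L$ is a line bundle on $X$ with $\phi_L=2\lambda$. Here $\phi_L$ is computed after identifying $X$ with $A$ over an extension of $k$; it does not depend on the identification.
\end{notation}

\subsection{The theta algebra}

For $a\in A[2](k^s)$ we have $\phi_L(a)=0$. Hence
\[
R_a=\Hom(t_a^*L_{k^s},L_{k^s})
\]
is a line over $k^s$, and its nonzero elements are isomorphisms. For $u\in R_a$ and $v\in R_{a'}$, put $uv=u\circ t_a^*v\in R_{a+a'}$. This makes $R=\bigoplus_aR_a$ an associative algebra of dimension $4^g$ with $R_0=k^s$. Its nonzero homogeneous elements are invertible, and they form the part of the theta group of $L$ lying over $A[2]$. By (A5),
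\begin{equation}\label{eq:commutator}
uv=e(a,a')\,vu\qquad(u\in R_a,\ v\in R_{a'}).
\end{equation}
The group $G$ acts semilinearly on $R$, and $\sigma\in G$ carries $R_a$ to $R_{\sigma a}$.

\begin{definition}
The \emph{theta algebra} of $L$ is the $k$-algebra $\cR_L=R^G$. By Galois descent, $\cR_L\otimes_kk^s=R$.
\end{definition}

\begin{definition}\label{def:qL}
Let $a\in A[2](K)$, and choose an isomorphism $z\colon t_a^*L_K\to L_K$ over $K$. Then $z^2=z\circ t_a^*z$ is an element of $K^\times$. Its square class does not depend on $z$, and we call it the \emph{theta weight} $q_L(a)$.
\end{definition}

\begin{proposition}\label{prop:split}
The theta algebra $\cR_L$ is isomorphic to $M_{2^g}(k)$.
\end{proposition}
\begin{proof}
By \eqref{eq:commutator}, conjugation by a nonzero element of $R_a$ acts on $R_{a'}$ by $e(a,a')$. The characters $e(-,a')$ are distinct, because $e$ is nondegenerate. Therefore the center of $R$ is $R_0$, and every two-sided ideal is a sum of some of the $R_{a'}$. A nonzero ideal thus contains a unit. It follows that $\cR_L$ is central simple of degree $2^g$.

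The rule $u\cdot s=u(t_a^*s)$ for $u\in R_a$ makes $H^0(X_{k^s},L)$ an $R$-module. This structure is compatible with $G$, so $V=H^0(X,L)$ is an $\cR_L$-module. The bundle $L$ is ample, and (A3) gives $\dim V=2^gd$ with $d^2=\deg\lambda$. Let $i$ be the index of $\cR_L$. The simple $\cR_L$-module has dimension $2^gi$, so $i$ divides the odd number $d$. Since $i$ also divides $2^g$, we get $i=1$.
\end{proof}

\subsection{Weighted counts as trace forms}

For a $G$-stable subset $S\subseteq A[2](k^s)$, let $\cR_L(S)=(\bigoplus_{a\in S}R_a)^G$. We identify $S$ with a closed subscheme of $A[2]$.

\begin{proposition}[Trace formula]\label{prop:trace-form}
The restriction of the form $x\mapsto\Trd(x^2)$ to $\cR_L(S)$ has class
\[
\form{2^g}\sum_{a\in S}\Tr_{k(a)/k}\form{q_L(a)}\quad\text{in }\GW(k).
\]
\end{proposition}
\begin{proof}
If $a\ne0$, every element of $R_a$ is conjugate to its negative, so the reduced trace vanishes on $R_a$. On $R_0$ it is multiplication by $2^g$. For $a\ne a'$ we have $a+a'\ne0$, so $R_a$ and $R_{a'}$ are orthogonal. We may therefore assume that $S$ is the orbit of one point $a$, with field of definition $K\subset k^s$.

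Choose $z\in R_a$ as in Definition~\ref{def:qL}. The map $c\mapsto\sum_\sigma\sigma(cz)$, where $\sigma$ runs over the cosets of $\mathrm{Gal}(k^s/K)$ in $G$, is a $k$-linear isomorphism from $K$ to $\cR_L(S)$. By orthogonality,
\[
\Trd\Bigl(\bigl(\textstyle\sum_\sigma\sigma(cz)\bigr)^2\Bigr)=2^g\sum_\sigma\sigma(c^2z^2)=2^g\,\Tr_{K/k}(z^2c^2).\qedhere
\]
\end{proof}

\subsection{Involutions}\label{sec:involutions}

Let $\varepsilon$ be a quadratic refinement. Define a linear map $\tau\colon R\to R$ by $\tau(u)=\varepsilon(a)u$ for $u\in R_a$. For $u\in R_a$ and $v\in R_{a'}$, equation \eqref{eq:commutator} gives
\[
\tau(uv)=\varepsilon(a)\varepsilon(a')e(a,a')\,uv=\tau(v)\tau(u).
\]
Moreover $\tau$ commutes with $G$, because $\varepsilon$ is Galois-invariant. It therefore descends to an involution of $\cR_L\cong M_{2^g}(k)$, whose $\pm1$-eigenspace is $\cR_L(\varepsilon^{-1}(\pm1))$.

Let $\beta$ be a bilinear form with adjoint involution $\tau$. The dimension of the fixed space shows that $\beta$ is symmetric when $\varepsilon$ is even, and alternating when $\varepsilon$ is odd. In the symmetric case, $\Lambda^2\beta$ does not depend on the scaling of $\beta$.

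\begin{theorem}\label{thm:theta}
Let $X$ and $L$ be as in Notation~\ref{not:XL}. Then
\[
\sum_{a\in A[2]}\Tr_{k(a)/k}\form{q_L(a)}=2^g\form{1}+2^{g-1}(2^g-1)h.
\]
If $\varepsilon$ is a quadratic refinement, the partial sums $N_\pm$ over $\varepsilon^{-1}(\pm1)$ are given by the formulas of Theorem~\ref{thm:B}.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:split} and~\ref{prop:trace-form}, the three sums are $\form{2^g}T$ and $\form{2^g}T_\pm$, where $T$ and $T_\pm$ are the forms of Lemma~\ref{lem:matrices} for $n=2^g$. It remains to simplify the scalars. Since $2\form{2}=2\form{1}$, we have $2^g\form{2^g}=2^g\form{1}$. Likewise $2^{g-1}\form{2^{g+1}}=2^{g-1}\form{1}$ for $g\ge2$, and this also holds for $g=1$ because $4$ is a square.
\end{proof}

\section{Twisted counts of 2-torsion points}

To deduce Theorems~\ref{thm:A} and~\ref{thm:B}, we need a line bundle whose theta weights are given by the Tate pairing.

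\begin{notation}
For $y\in A(k)$, let $L_y$ be the tensor product of $(\mathrm{id},\lambda)^*\cP_A$ with the line bundle $\lambda(y)\in\Pic^0(A)$. It is defined over $k$. If $\phi_M=\lambda$ over some extension of $k$, then over that extension (A2) gives
\begin{equation}\label{eq:Ly}
L_y\cong t_y^*M\otimes[-1]^*M.
\end{equation}
In particular $\phi_{L_y}=2\lambda$.
\end{notation}

\begin{proposition}\label{prop:comparison}
For every extension $K/k$ and every $a\in A[2](K)$,
\[
q_{L_y}(a)=b(a+y,a)\quad\text{in }K^\times/K^{\times2}.
\]
\end{proposition}
\begin{proof}
Both sides are compatible with field extensions, and square classes inject into the function field of $\Pic^\lambda_K$. We may thus assume that there is a line bundle $M$ over $K$ with $\phi_M=\lambda$. Represent $M$ by a divisor $\Theta$, not necessarily effective, which misses the set $\{0,a,y,y+a\}$. This set is stable under $t_a$, so it is also missed by
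\[
D=t_a^*\Theta-\Theta.
\]
The divisor $D$ represents $\lambda(a)$ and satisfies $t_a^*D=-D$. Let $f$ be the function with $\dv f=2D$ and $f(0)=1$. The product $f\cdot t_a^*f$ has trivial divisor, so
\begin{equation}\label{eq:ff}
f(x)f(x+a)=f(a).
\end{equation}

By (A1) and the theorem of the square, there are functions $v$ and $w$ with
\[
\dv v=t_y^*D-D,\qquad\dv w=D+[-1]^*D,\qquad v(0)=w(0)=1.
\]
They are regular and nonzero at $a$. By \eqref{eq:Ly} we have $L_y\cong\cO(E)$ for $E=t_y^*\Theta+[-1]^*\Theta$. Since $a=-a$,
\[
t_a^*E-E=t_y^*D+[-1]^*D=\dv(vw).
\]
Multiplication by $vw$ is therefore an isomorphism $z\colon\cO(t_a^*E)\to\cO(E)$. Its square is the constant function $vw\cdot t_a^*(vw)$. Evaluating at $0$ gives
\[
z^2=v(a)\,w(a).
\]

We first compute $v(a)$, using the function $H=H_2$ of Lemma~\ref{lem:H}. The restrictions $H(-,0)$ and $H(0,-)$ have trivial divisor, so both are equal to $1$. The restriction $H(-,y)$ has divisor $t_y^*D-D$ and value $1$ at $0$, so it is $v$. The restriction $H(a,-)$ has divisor $t_a^*D-D=-2D$ and value $1$ at $0$, so it is $1/f$. Hence
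\[
v(a)=H(a,y)=1/f(y).
\]

Next we compute $w(a)$. The function $f/w$ has divisor $D-[-1]^*D$. Write $[2]^*D=\dv u$. Then
\[
(f/w)(2x)=u(x)/u(-x),
\]
since both sides have the same divisor and take the value $1$ at $x=0$. Choose a geometric point $x_0$ with $2x_0=a$. It lies outside the support of $[2]^*D$, and $-x_0=x_0+a$. By (A4),
\[
(f/w)(a)=u(x_0)/u(x_0+a)=e(a,a)^{-1}=1.
\]
So $w(a)=f(a)$. Together with \eqref{eq:ff}, this gives $z^2=f(a)/f(y)=f(a+y)$, which represents $b(a+y,a)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Apply Theorem~\ref{thm:theta} with $X=A$ and $L=L_y$, and substitute the weights from Proposition~\ref{prop:comparison}.
\end{proof}

\section{Twisted counts of theta characteristics}

In this section $C$ is a smooth projective geometrically connected curve of genus $g\ge2$ over $k$. Its Jacobian $J$ carries the principal polarization $\lambda$ defined by a theta divisor. We do not assume that $C$ has a rational point.

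\subsection{The index}

\begin{terminology}
Let $K/k$ be an extension, and let $f\in K(C)^\times$ have even order at every closed point. For a closed point $P$ with uniformizer $t$, the \emph{leading coefficient}
\[
\lc_P(f)=(t^{-\mathrm{ord}_Pf}f)(P)\in K(P)^\times/K(P)^{\times2}
\]
does not depend on $t$. For a divisor $B=\sum n_PP$ on $C_K$ we put
\[
f(B)=\prod_PN_{K(P)/K}(\lc_Pf)^{n_P}\in K^\times/K^{\times2}.
\]
\end{terminology}

The class $f(B)$ is multiplicative in $B$, and is compatible with separable field extensions. It does not change when $f$ is multiplied by a square. If $\deg B$ is even, it does not change when $f$ is multiplied by a constant.

Let $\eta$ be an odd theta characteristic with field of definition $K$. The effective divisors in the class $\eta$ form a Severi--Brauer variety over $K$. Its Brauer class is killed by the odd number $h^0(\eta)$. It is also killed by $2$, because $2\eta$ is the class of the line bundle $\omega_C$. So this Brauer class vanishes, and $\eta$ is represented by an effective divisor $D_\eta$ over $K$. Let $\omega_\eta$ be a differential over $K$ with divisor $2D_\eta$.

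\begin{definition}\label{def:index}
Let $D_\infty$ and $\omega_\infty$ belong to an odd theta characteristic $\nu$ defined over $k$. Let $Z$ be a divisor on $C$ with $\deg Z\equiv g-1\pmod2$. The \emph{index} of an odd theta characteristic $\eta$ is
\[
\ind_Z(\eta)=(\omega_\eta/\omega_\infty)(D_\eta+Z)\in k(\eta)^\times/k(\eta)^{\times2}.
\]
\end{definition}

The divisor $D_\eta+Z$ has even degree, so the scaling of the differentials is irrelevant. When $h^0(\eta)>1$ there is a choice of $D_\eta$. Proposition~\ref{prop:curve} will show that the index does not depend on it.

\subsection{The index as a theta weight}

We first recall Lichtenbaum's description of the Tate pairing on a Jacobian \cite{Lichtenbaum}; see also \cite[\S3]{Kummer}. We include a proof, since we need to allow divisors with overlapping supports.

\begin{lemma}\label{lem:lichtenbaum}
Suppose that $C$ has a $K$-point $p$. Let $a\in J[2](K)$ be represented by a divisor $D_a$, and let $\dv f_a=2D_a$. Then $b([B],a)=f_a(B)$ for every divisor $B$ of degree zero on $C_K$.
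\end{lemma}
\begin{proof}
Both sides are multiplicative in $B$. We may therefore take $B=P-np$, where $P$ is a closed point of degree $n$. Let $j\colon C_K\to J_K$ be the map $t\mapsto[t-p]$. Choose a divisor $D$ which represents $\lambda(a)$ and misses $0$, $j(P)$ and $[B]$. Let $\dv f=2D$ with $f(0)=1$.

We have $j^*\circ\lambda=-1$ \cite[Lemma~6.9]{Milne}, so $j^*D$ represents $-a=a$. Hence $f\circ j$ differs from $f_a$ by a constant and a square, and
\[
f_a(B)=N_{K(P)/K}\,f(j(P))=f(x_1)\cdots f(x_n).
\]
Here $x_1,\dots,x_n$ are the images of the geometric points of $P$, repeated according to multiplicity. Their sum is $[B]$. By Lemma~\ref{lem:H}, the product differs from $f([B])$ by the square of $H_n(x_1,\dots,x_n)$. The function $H_n\circ j^n$ is symmetric, so it descends to the symmetric power $C^{(n)}_K$. There it is regular and nonzero at the $K$-point given by $P$. Thus $H_n(x_1,\dots,x_n)\in K^\times$, and the lemma follows.
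\end{proof}

We now twist by a divisor $W$ on $C$ of even degree $2r$. Let $X=\Pic^r_{C/k}$, which is a torsor under $J$, and let
\[
\mathcal{E}=\cO_C\oplus\omega_C(-W).
\]
By Riemann--Roch, $\chi(N\otimes\mathcal{E})=0$ for every line bundle $N$ of degree $r$.

Let $\mathcal{N}$ be a family of such line bundles on $C\times S$, and let $\pi$ be the projection to $S$. The inverse determinant of cohomology $(\det R\pi_*(\mathcal{N}\otimes\mathcal{E}))^{-1}$ is a line bundle on $S$ whose formation commutes with base change \cite{KM}. A scalar automorphism $c$ of $\mathcal{N}$ acts on it by $c^{-\chi}=1$. Universal families exist \'etale locally on $X$, and are locally unique up to an isomorphism which is determined up to a scalar. These determinants therefore descend to a line bundle $L_W$ on $X$.

\begin{proposition}\label{prop:curve}
We have $\phi_{L_W}=2\lambda$. Let $a\in J[2](K)$ be represented by a divisor $D_a$ on $C_K$, and let $\dv f_a=2D_a$. Then
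\[
q_{L_W}(a)=f_a(D_a+W)\quad\text{in }K^\times/K^{\times2}.
\]
\end{proposition}
\begin{proof}
After replacing $K$ by $K(C)$, we may assume that $C$ has a $K$-point $p$. We work over $K$, and identify $J$ with $X$ by $x\mapsto x+rp$. Let $\cP$ be the universal bundle on $C\times J$ which is trivial along $\{p\}\times J$. For a line bundle $F$ on $C$, write
\[
\delta(F)=(\det R\pi_*(\cP\otimes F))^{-1}.
\]
Then $L_W\cong\delta(\cO(rp))\otimes\delta(\omega_C(rp-W))$.

The sequence $0\to F\to F(p)\to F(p)|_p\to0$ and the normalization of $\cP$ show that $\delta(F(p))\cong\delta(F)$. If $\deg F=g-1$, then $\delta(F)\cong\cO(\Theta_F)$, where $\Theta_F=\{x:h^0(x\otimes F)>0\}$ is a theta divisor \cite[Chapter~17]{Polishchuk}. Serre duality gives $\Theta_{\omega_C\otimes F^{-1}}=[-1]^*\Theta_F$.

Put $W_0=W-2rp$, $y=[W_0]\in J(K)$, $F=\cO((g-1)p+W_0)$ and $M=\cO(\Theta_F)$. Then $\phi_M=\lambda$, and
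\[
\delta(\cO(rp))\cong\delta(\cO((g-1)p))\cong t_{-y}^*M,\qquad
\delta(\omega_C(rp-W))\cong\delta(\omega_C\otimes F^{-1})\cong[-1]^*M.
\]
By \eqref{eq:Ly}, $L_W\cong L_{-y}$, which proves the first claim. Proposition~\ref{prop:comparison}, applied over $K$, and Lemma~\ref{lem:lichtenbaum} now give
\[
q_{L_W}(a)=b(a-y,a)=f_a(D_a-W_0).
\]
The divisors $D_a-W_0$ and $D_a+W$ differ by $2(W-rp)$, so they give the same square class.
\end{proof}

\subsection{The count of odd theta characteristics}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $a\in J[2](k^s)$, put $\varepsilon(a)=(-1)^{h^0(\nu+a)+h^0(\nu)}$. This function is Galois-invariant, because $\nu$ is defined over $k$. It is a quadratic refinement of the Weil pairing by the Riemann--Mumford relation \cite{MumfordTheta}. Since $\nu$ is odd, the map $a\mapsto\nu+a$ is a Galois-equivariant bijection from $\varepsilon^{-1}(1)$ to the set of odd theta characteristics. There are $2^{g-1}(2^g-1)$ of these \cite{MumfordTheta}, so $\varepsilon$ is odd.

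The divisor $W=D_\infty+Z$ has even degree. For an odd theta characteristic $\eta=\nu+a$, we may take $D_a=D_\eta-D_\infty$ and $f_a=\omega_\eta/\omega_\infty$. Then $D_a+W=D_\eta+Z$, and Proposition~\ref{prop:curve} gives
\[
\ind_Z(\eta)=q_{L_W}(a).
\]
The sum in Theorem~\ref{thm:C} is thus the sum $N_+$ of Theorem~\ref{thm:theta} for the bundle $L_W$ on $X$. It equals
\[
2^{g-1}\form{1}+2^{g-1}(2^{g-1}-1)h=2^{2g-2}\form{1}+(2^{2g-2}-2^{g-1})\form{-1}.\qedhere
\]
\end{proof}

\section{Examples}

We make the weights explicit in low dimension, and show that the hypotheses are needed. For a separable polynomial $F$ of degree $n$ with leading coefficient $c$, Euler's formula for the dual basis shows that $\Tr_{(k[x]/F)/k}\form{F'}$ equals $\frac n2h$ if $n$ is even, and $\form{c}+\frac{n-1}2h$ if $n$ is odd. This gives independent checks in genus $1$ and $2$.

\subsection{Elliptic curves}

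Let $A$ be the curve $Y^2=F(x)$, where $F$ is a monic separable cubic. For $a=(\alpha,0)$ we may take $f_a=x-\alpha$, and Lemma~\ref{lem:lichtenbaum} gives $b(a,a)=F'(\alpha)$. The origin has weight $1$. The total is $\form{1}+(\form{1}+h)$, as Theorem~\ref{thm:A} predicts.

\begin{example}
Suppose that $\alpha\in k$. The function $\varepsilon$ which is $-1$ only at $(\alpha,0)$ is an even quadratic refinement, and $N_-=\form{F'(\alpha)}$ for $y=0$. The curves $Y^2=x(x^2+c)$ with $\alpha=0$ show that every square class occurs. So the form $\beta$ in Theorem~\ref{thm:B}(2) cannot be replaced by a constant form.
\end{example}

\begin{example}
If $\lambda$ is twice a principal polarization, then $\lambda(a)=0$ for all $a\in A[2]$, and every weight is trivial. For a real elliptic curve the count then has signature $2$ or $4$, according to the number of real $2$-torsion points. So the condition on $\deg\lambda$ in Theorem~\ref{thm:A} cannot be dropped.
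\end{example}

\subsection{Curves of genus two}

Let $C$ be the curve $Y^2=F(x)$, where $F$ is a monic separable quintic, and let $D_\infty$ be the point at infinity. It has index $1$. The other odd theta characteristics are the points $(\alpha,0)$, and for these $\omega_\eta/\omega_\infty=x-\alpha$.

For $Z=D_\infty$ the index is $F'(\alpha)$. For a rational point $Z=(x_0,Y_0)$ with $Y_0\ne0$ it is $(x_0-\alpha)F'(\alpha)$. In both cases Theorem~\ref{thm:C} says that the five points contribute $\form{1}+2h$. The first case is Euler's formula for $F$. The second is Euler's formula for the sextic $(x_0-x)F(x)$, whose root $x_0$ contributes $\form{-Y_0^2}=\form{-1}$.

\subsection{Plane quartics}

Let $C$ be a smooth plane quartic with a rational bitangent, which we take as the line at infinity, and let $Z=0$. Given another bitangent, choose affine coordinates $(s,\ell)$ over its field of definition in which it is the line $\ell=0$. The quartic has an equation
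\[
F=c\,\rho(s)^2+\ell\,Q(s,\ell),
\]
where $\rho$ is a quadratic polynomial whose roots $z_1,z_2$ are the points of contact. Smoothness gives $Q(z_i)=\frac{\partial F}{\partial\ell}(z_i)\ne0$. On $C$ we have $\omega_\eta/\omega_\infty=\ell=-c\rho^2/Q$, up to a scalar. Therefore
\[
\ind_0(\eta)=\frac{\partial F}{\partial\ell}(z_1)\,\frac{\partial F}{\partial\ell}(z_2)
\]
modulo squares. This is the type of the bitangent in the sense of \cite{LV}. The line at infinity has index $1$, so the other $27$ bitangents contribute $15\form{1}+12\form{-1}$, in agreement with \cite[Theorem~3]{LV}.

\subsection{Space sextics}

Let $C\subset\mathbb{P}^3$ be a canonical curve of genus $4$. Each of its $120$ odd theta characteristics has $h^0=1$, and so determines one tritangent plane $\{\ell_\eta=0\}$. Suppose that one of these planes, $\{\ell_\infty=0\}$, is defined over $k$, and take $Z=D_\infty$. The index of $\eta$ is the product of the leading coefficients of $\ell_\eta/\ell_\infty$ at the three points of contact of each of the two planes. By Theorem~\ref{thm:C}, the $119$ planes other than $\{\ell_\infty=0\}$ have enriched count
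\[
63\form{1}+56\form{-1}
\]
over every field of characteristic different from $2$.

\end{document}
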